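\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\N}{{\cal N}}
\newcommand{\Qp}{Q_{\rm peak}}
\newcommand{\Qm}{Q_{\rm max}}

\begin{document}

\title{Saturation of the charge of the gauge-mediation type Q ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice simulations put the peak of the charge distribution of gauge-mediation type Q balls at
$\Qp=3\times10^{-5}(\phi_0/M_F)^4$, and this law has been applied up to the initial amplitude
$\phi_0=0.64\MP$. We derive the charge scale of the fragmentation analytically, for a general orbit and
expansion history, with the energy of the condensate included in the Friedmann equation. This scale is
proportional to the square of the energy fraction of the condensate, so it has an upper limit that is
independent of $\phi_0$. The quartic law is only the small-amplitude limit. Its coefficient runs
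logarithmically, and it ends at $\phi_0\simeq0.07\MP$. Assuming that the ratio of $\Qp$ to this scale keeps
its lattice value, we find that the peak saturates at about $4\times10^{40}(M_F/10^6~{\rm GeV})^{-4}$ for
the simulated orbit, five thousand times below the previous maximum. The orbit-independent limit is nine
times higher. The windows for B-ball and L-ball dark matter shrink, and the L-ball benchmark at
$M_F=10^6$~GeV is excluded.
\end{abstract}

\maketitle

\section{Introduction}
An Affleck-Dine condensate \cite{AD} in a flat potential breaks up into Q balls \cite{Coleman,KS}. In gauge
mediation their mass per unit charge falls as the charge grows, so the charge acquired at formation decides
whether they can be the dark matter.

This charge is known from lattice simulations \cite{KK01,KK25}. Kasuya and Kawasaki \cite{KK25} measured
its distribution in the logarithmic square potential and located the peak at
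\begin{equation}
\Qp=\beta'\left(\frac{\phi_0}{M_F}\right)^4,\qquad \beta'=3\times10^{-5},
\label{quartic}
\end{equation}
where $\phi_0$ is the amplitude at which the oscillation begins. The distribution is broad, and its small
members decay. The dark matter scenarios of Ref.~\cite{KK25} therefore need a very large $\Qp$, obtained by
using Eq.~(\ref{quartic}) up to $\phi_{\rm max}=0.64\MP$, where $\MP=2.4\times10^{18}$~GeV. The
simulations, however, evolve a test field in a prescribed matter-dominated universe.

Several ingredients of an analytic treatment exist. Kusenko and Shaposhnikov \cite{KS} integrated the linear
growth rate over time and found, in a numerical example, a dominant wave number of about $10^2H$. The
instability band of a circular orbit is given in Ref.~\cite{KK01}. Chiba, Kamada and Yamaguchi \cite{CKY}
estimated the energy fraction of the Q balls at formation, keeping the ratio of the growth rate to $H$ as a
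parameter. Damour and Mukhanov \cite{DM} showed that oscillation in a flat potential can accelerate the
expansion, and Kasuya \cite{K01} argued that Q-ball formation ends such a phase. As far as we know, the
resulting limit on the charge has not been derived.

In this article we obtain that limit, and replace Eq.~(\ref{quartic}) by
\begin{equation}
\Qp=\kappa\,\Omega_f^2\,\Qm,\quad
\Qm\simeq\frac{5\times10^{-6}}{\ell^3}\left(\frac{\MP}{M_F}\right)^4 .
\label{main}
\end{equation}
Here $\Omega_f\le1$ is the energy fraction of the condensate when it fragments, $\kappa\le1$ depends on the
expansion history, and $\ell\simeq17$ is the logarithm of the amplitude in units of the messenger scale. The
coefficient shown is for the orbit and the seed fluctuations of Ref.~\cite{KK25}.

We work at leading order in $1/\ell$ and in the adiabatic approximation. Within these approximations, the
bound on the charge scale of the instability is derived for every orbit. To turn this scale into $\Qp$ we
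need one assumption on the nonlinear stage, which is stated in Sec.~III~D. We take the shape of the
distribution from Ref.~\cite{KK25}, and we perform no simulation.

Section II collects the input. Section III contains the derivation and the comparison with the lattice.
We apply the result to B balls and L balls in Sec.~IV and conclude in Sec.~V. The appendices give two
inequalities and the solution for the circular orbit.

\section{Gauge-mediation type Q balls}
We write the flat direction as $\Phi=\phi e^{i\theta}/\sqrt2$, and use $\vec\phi$ for the real two-vector
with modulus $\phi$ and angle $\theta$. The charge density is $n=\phi^2\dot\theta>0$. Above the messenger
scale $M_S$ the potential is \cite{dGMM}
\begin{equation}
V=4M_F^4\,\ell(\phi)^2,\qquad \ell(\phi)=\log\frac{\phi}{\sqrt2M_S},
\label{pot}
\end{equation}
with $M_F\gtrsim4\times10^4$~GeV \cite{KKY}. As in Ref.~\cite{KK25}, we treat the case in which this term
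governs the dynamics, and omit the gravity-mediation and thermal terms. For numerical values we set
$M_S=2M_F^2/m_\phi$ with the soft mass $m_\phi=10^4$~GeV, and we write $M_6=M_F/10^6$~GeV. A Q ball of
charge $Q$ has the mass \cite{KK25}
\begin{equation}
M_Q\simeq\frac{4\sqrt2\pi}{3}\zeta M_FQ^{3/4},\qquad\zeta\simeq5 .
\label{MQ}
\end{equation}

The runs of Ref.~\cite{KK25} have $M_S=M_F$ and $10^3\le\phi_0/M_F\le5\times10^4$. Set $a=1$ at the start
and $\ell_0=\ell(\phi_0)$. Their initial conditions are then
\begin{equation}
H_0^2=\frac{8(\ell_0-1)M_F^4}{\phi_0^2},\qquad n_0=\sqrt{8\ell_0}\,M_F^2\phi_0 ,
\label{init}
\end{equation}
with relative fluctuations of order $10^{-7}$. Fragmentation begins at $a_f=5$--$6$. The fitted fraction of
the Q-ball energy per logarithmic interval of charge can be written as
\begin{equation}
f(X)=0.39\,X^{1/2}e^{-X^2/4},\qquad X=Q/\Qp .
\label{shape}
\end{equation}

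\section{Q-ball formation}
We consider the system
\begin{align}
&\ddot{\vec\phi}+3H\dot{\vec\phi}-\frac{\nabla^2\vec\phi}{a^2}+\frac{V'}{\phi}\vec\phi=0,\\
&3\MP^2H^2=\rho_\phi+\rho_{\rm bg}.
\end{align}
The other components of the universe need only satisfy $\rho_{\rm bg}\ge0$ and
$\rho_{\rm bg}+P_{\rm bg}\ge0$, so that $\dot H\le0$.

\subsection{Homogeneous field}
Let $\langle\cdots\rangle$ be the average over a radial period. We define the amplitude by
$\log\bar\phi=\langle\log\phi\rangle$, and from now on $\ell=\ell(\bar\phi)$. Up to relative corrections
$O(1/\ell)$ in the force, the potential along the orbit is
\begin{equation}
V=U+\Lambda^4\log\frac{\phi}{\bar\phi},\quad U=4\ell^2M_F^4,\quad\Lambda^4=8\ell M_F^4 .
\label{log}
\end{equation}

The orbits in this potential have the form $\vec\phi=\bar\phi\,\vec F(\omega t)$ with
$\omega=\Lambda^2/\bar\phi$. The shape $\vec F$ is fixed by the ratio of the radial action
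$J_r=\oint\dot\phi\,d\phi/2\pi$ to $n$. For a given shape, both $J_r$ and $n$ are proportional to
$\Lambda^2\bar\phi$. Now $a^3n$ is conserved exactly, and $a^3J_r$ is an adiabatic invariant once
$\omega\gg H$. The shape is therefore frozen, and
\begin{equation}
\bar\phi\propto a^{-3},\qquad\omega\propto a^3,\qquad
\varepsilon\equiv\frac{n\omega}{\Lambda^4}={\rm const}.
\label{scaling}
\end{equation}
We keep the shape arbitrary. The first oscillation is not adiabatic, so even the initial condition
(\ref{init}) does not lead to a circular orbit.

The virial theorem gives $\langle|\dot{\vec\phi}|^2\rangle=\langle\phi V'\rangle=\Lambda^4$. Since
$n^2/\phi^2\le|\dot{\vec\phi}|^2$, it follows that
\begin{equation}
n^2\langle\phi^{-2}\rangle\le\Lambda^4 .
\label{virial}
\end{equation}
Jensen's inequality, $\langle\phi^{-2}\rangle\ge\bar\phi^{-2}$, then gives $\varepsilon\le1$.

The virial theorem also gives $\rho_\phi=U(1+1/\ell)$. Thus the energy density of the condensate falls only
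logarithmically, while its charge density falls as $a^{-3}$. Its energy fraction is
\begin{equation}
\Omega=\frac{U}{3\MP^2H^2}\le1 .
\label{Omega}
\end{equation}
If one imposes $H=H_0a^{-3/2}$, as on the lattice, one finds instead
\begin{equation}
\frac{U}{3\MP^2H^2}=\frac{\ell^2a^3}{6(\ell_0-1)}\left(\frac{\phi_0}{\MP}\right)^2 .
\end{equation}
For $\ell_0=20$ and $\ell=17$ this exceeds unity by $a=5$ if $\phi_0>0.06\MP$. For
$\phi_0=\phi_{\rm max}$ it exceeds unity from the start. The simulations thus describe the limit
$\phi_0\ll0.06\MP$. At larger amplitudes the condensate drives a short inflation before it fragments.

\subsection{Growth of the fluctuations}
On times short compared with $H^{-1}$, a fluctuation $\vec\chi$ of physical wave number $p=k/a$ obeys
\begin{equation}
\ddot{\vec\chi}+p^2\vec\chi+{\sf M}(t)\vec\chi=0 ,
\label{mode}
\end{equation}
where the Hessian ${\sf M}$ of Eq.~(\ref{log}) has the eigenvalues $\pm\Lambda^4/\phi^2$.\footnote{Metric
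perturbations add terms of order $\Lambda^4/\MP^2\le6H^2/\ell$. By Eq.~(\ref{rate}) these are negligible
compared with the square of the growth rate.}
It is periodic up to a fixed rotation. Hence there is a largest Floquet exponent $\Gamma\ge0$, which is
continuous in $p$. By scaling,
\begin{equation}
\Gamma=\omega\,\gamma(q),\qquad q=p/\omega\propto a^{-4},
\end{equation}
where the function $\gamma$ depends only on the shape.

We shall not need $\gamma$ explicitly. We show in Appendix A that
\begin{equation}
n\,\Gamma\le\Lambda^4
\label{nGamma}
\end{equation}
for every orbit and every $p$, and that $\gamma\to0$ as $q\to\infty$. Moreover $\gamma(0)=0$, because
neighboring homogeneous orbits separate at most linearly in time.

Let us introduce
\begin{equation}
u=\log a,\quad x=\frac{\omega}{H},\quad
\nu=\frac{d\log x}{du}=3-\frac{\dot H}{H^2}\ge3 .
\label{nu}
\end{equation}
We have $\nu=9/2$ in matter domination and $\nu=3$ when the condensate dominates. We label a mode by the
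time $u_k$ at which $q=1$, and put $h(z)=\gamma(e^{-4z})$. The mode is amplified by $e^S$, where
\begin{equation}
S=\int\Gamma\,dt=\int_{-\infty}^{u-u_k}x(u_k+z)\,h(z)\,dz .
\label{S}
\end{equation}
The era $x\lesssim1$ contributes only $O(1)$, which allows us to extend the integral to $-\infty$.

Fragmentation begins at the time $u_f$ at which $\max_kS=\N$. Here $\N\simeq20$ is the logarithm of the
inverse seed amplitude. Power-law prefactors and a tilt of the seed spectrum are subleading for $\N\gg1$.

Since $h$ is bounded and vanishes at both ends, the maximum is attained at a finite $u_k$. There,
$\partial S/\partial u_k=0$ reads
\begin{equation}
x(u_f)\,h(u_f-u_k)=\int_{-\infty}^{u_f-u_k}(\nu x)(u_k+z)\,h(z)\,dz .
\end{equation}
The left side is $\Gamma_*/H_f$, where $\Gamma_*$ is the growth rate of the dominant mode at $u_f$. The right
side is $\bar\nu\N$, where $\bar\nu$ is the average of $\nu$ weighted with the integrand of Eq.~(\ref{S}).
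Therefore
\begin{equation}
\Gamma_*=\bar\nu\,\N H_f,\qquad\bar\nu\ge3 ,
\label{rate}
\end{equation}
for any orbit and any expansion history. The growth is thus $60$--$90$ times faster than the expansion for
$3\le\bar\nu\le9/2$. This justifies the adiabatic approximation, and explains the scale $10^2H$ found in
Ref.~\cite{KS}.

Next we compare different histories for the same shape. In matter domination Eq.~(\ref{S}) gives
$\max_kS=\sigma x$, with a constant $\sigma$ fixed by the shape. For a general history we define $\eta$ by
\begin{equation}
\N=\eta\,\sigma x_f .
\label{eta}
\end{equation}
We show in Appendix A that $\eta\le3/2$, whatever the function $\gamma$ is. If the background is
pressureless, then also $\eta\ge1$ and $\bar\nu\le9/2$.

From Eqs.~(\ref{scaling}), (\ref{rate}) and (\ref{eta}) we obtain
\begin{equation}
\frac{n_f\Gamma_*}{\Lambda^4}=\frac{\varepsilon\bar\nu\N}{x_f}=\frac{2\bar\nu\eta}{9}\,g,
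\qquad g\equiv\frac92\varepsilon\sigma .
\label{g}
\end{equation}
The number $g$ depends only on the shape. It equals the left side in matter domination, so
Eq.~(\ref{nGamma}) implies $g\le1$.

\subsection{Upper limit on the charge scale}
The fluctuations become nonlinear within a few growth times $\Gamma_*^{-1}$, and charge cannot travel faster
than light. The charge scale of the instability is therefore
\begin{equation}
Q_*\equiv\frac{n_f}{\Gamma_*^3}.
\end{equation}
Equations~(\ref{log}) and (\ref{Omega}) give
\begin{equation}
\frac{\Lambda^4}{H_f^4}=\frac{9\,\Omega_f^2}{2\,\ell^3}\left(\frac{\MP}{M_F}\right)^4 ,
\end{equation}
where $\ell$ is now evaluated at $u_f$. Combining this with Eqs.~(\ref{rate}) and (\ref{g}), we arrive at
\begin{equation}
Q_*=\kappa\,\Omega_f^2\,\frac{g}{18\,\N^4\ell^3}\left(\frac{\MP}{M_F}\right)^4,\qquad
\kappa=\frac{18\eta}{\bar\nu^3}.
\label{Qstar}
\end{equation}
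Each of $\kappa$, $\Omega_f$ and $g$ is at most unity. Hence
\begin{equation}
Q_*\le\frac{1}{18\,\N^4\ell^3}\left(\frac{\MP}{M_F}\right)^4
\label{bound}
\end{equation}
for every initial amplitude, orbit and background. For a pressureless background, $16/81\le\kappa\le1$. The
value is $16/81$ as $\Omega_f\to0$, and lies between $2/3$ and $1$ as $\Omega_f\to1$.

The origin of the limit is simple. The condensate sets a floor on $H$, and the instability must outrun $H$ by
a factor of at least $3\N$. By Eq.~(\ref{nGamma}) it can do so only after the charge density has dropped
enough. A larger initial charge merely lengthens the inflation that dilutes it.

The same equations bound the charge in a whole Hubble volume:
\begin{equation}
\frac{n_f}{H_f^3}=\frac{g\eta\,\Omega_f^2}{\N\ell^3}\left(\frac{\MP}{M_F}\right)^4
\le\frac{3}{2\N\ell^3}\left(\frac{\MP}{M_F}\right)^4 .
\label{horizon}
\end{equation}
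For $\N=20$ and $\ell=17$ the last coefficient is $1.5\times10^{-5}$. Equation~(\ref{quartic}) at
$\phi_{\rm max}$ assigns $5\times10^{-6}(\MP/M_F)^4$ to a single Q ball. The volume $H_f^{-3}$ thus holds
the charge of at most three such Q balls, whereas in the simulations it holds that of about five thousand
[see Eq.~(\ref{latH})]. This conflict involves no assumption about the nonlinear stage.

\subsection{Peak of the distribution}
In the nonlinear stage, let us measure the field in units of $\bar\phi_f$ and lengths in units of
$\omega_f^{-1}$. The field equation and its initial data then contain only $\ell$, the shape, the
dimensionless spectrum of the amplified modes, and the small ratio $H_f/\Gamma_*$. The unit of charge is
$\bar\phi_f^2/\omega_f^2=Q_*\gamma(q_*)^3/\varepsilon$, where $q_*$ belongs to the dominant mode. Hence
\begin{equation}
\Qp=c\,Q_* ,
\label{c}
\end{equation}
where $c$ depends on $\phi_0$, $M_F$ and $\MP$ only through those dimensionless data.

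\emph{We assume that $c$ keeps its lattice value.} This is the one step that we do not derive. Using
Eq.~(\ref{quartic}) outside the simulated range already requires a similar insensitivity to $\ell$. We apply
the assumption to orbits that produce mainly one sign of charge. Nearly radial orbits also produce anti-Q
balls, so the net charge is not the right measure for them. On the lattice they give charges an order of
magnitude smaller at the same $\phi_0$ \cite{KK01}.

We calibrate with the largest run of Ref.~\cite{KK25}, which has $\ell_0=10.5$. We take $a_f=5$, the value
that gives the weakest limit. The seeds require $\log10^7\simeq16$ e-folds, and a few more because only part
of the noise lies in the unstable band, so we set $\N_{\rm lat}=20$. Equation~(\ref{init}) gives
\begin{equation}
\frac{n_f}{H_f^3}=\frac{a_f^{3/2}\sqrt{\ell_0}}{8(\ell_0-1)^{3/2}}\left(\frac{\phi_0}{M_F}\right)^4
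\simeq0.155\left(\frac{\phi_0}{M_F}\right)^4 .
\label{latH}
\end{equation}
With $\Gamma_*=90H_f$ and Eq.~(\ref{quartic}), we find
\begin{equation}
c\simeq\frac{3\times10^{-5}\times90^3}{0.155}\simeq140 .
\label{cval}
\end{equation}

To obtain $g$ we need $\ell$ in this run. The inequality $\varepsilon\le1$ means
$\sqrt\ell\,e^{\ell}\ge\sqrt{\ell_0}\,e^{\ell_0}a_f^{-3}$, or $\ell\ge5.9$. The smallest value again gives
the weakest limit, and Eq.~(\ref{g}) yields
\begin{equation}
g=\frac{9\N_{\rm lat}}{2a_f^{9/2}}\frac{\sqrt{\ell_0(\ell_0-1)}}{\ell}\simeq0.11 ,
\label{gval}
\end{equation}
which respects the bound $g\le1$.

There is an independent check on Eq.~(\ref{cval}). In Appendix B we compute the mean charge per maximum of
the linear density field for a circular orbit. It is $220\,Q_*$ in matter domination and $250\,Q_*$ when the
condensate dominates. The first number is within a factor of two of the lattice value. The second shows that
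the expansion history has little effect on this ratio.

Equations~(\ref{Qstar}) and (\ref{c})--(\ref{gval}) give $\Qp=\kappa\Omega_f^2\Qm$, which is
Eq.~(\ref{main}), with
\begin{align}
\Qm&=\frac{c\,g}{18\,\N^4\ell^3}\left(\frac{\MP}{M_F}\right)^4\nonumber\\
&\simeq3.6\times10^{40}\left(\frac{g}{0.11}\right)\left(\frac{20}{\N}\right)^4
\left(\frac{17}{\ell}\right)^3M_6^{-4}.
\label{Qmax}
\end{align}
Since $cg\propto\N_{\rm lat}^4$, our choice of $\N_{\rm lat}$ cancels when the physical seeds are those of
the lattice.

The logarithm follows from the amplitude at fragmentation,
\begin{equation}
\bar\phi_f=\frac{\gamma(q_*)\Lambda^2}{\Gamma_*}
=\frac{\gamma(q_*)}{\bar\nu\N}\sqrt{\frac{6\Omega_f}{\ell}}\,\MP .
\end{equation}
For $\Omega_f\simeq1$ and $\gamma(q_*)\simeq0.3$ this is $3\times10^{-3}\MP$, so that
$\ell\simeq17-2\log M_6$.

The largest charge adopted in Ref.~\cite{KK25} is $1.7\times10^{44}M_6^{-4}$. At $M_6=1$,
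Eq.~(\ref{Qmax}) is lower by a factor of $5\times10^3$ for the simulated orbit, and by $5\times10^2$ even for
$g=1$. The normalization is uncertain by a factor of a few. The calibration is made at $\ell\simeq6$, and
$a_f=6$ would lower $\Qm\propto a_f^{-6}$ by a factor of three.

\subsection{Dependence on the initial amplitude}
Let us now take a pressureless background, for which $n/\rho_{\rm bg}$ is conserved. Then
\begin{equation}
n_f=\frac{n_0}{\rho_{{\rm bg},0}}\,U\,\frac{1-\Omega_f}{\Omega_f},\qquad
H_f=\frac{1}{\MP}\sqrt{\frac{U}{3\Omega_f}} .
\end{equation}
For the initial conditions (\ref{init}), $\rho_{{\rm bg},0}=3\MP^2H_0^2(1-\Omega_0)$ with
$\Omega_0\simeq\ell_0\phi_0^2/6\MP^2$. Equations~(\ref{rate}) and (\ref{g}) require
$n_f\N H_f=2g\eta\Lambda^4/9$, which becomes
\begin{equation}
\frac{\Omega_f^{3/2}}{1-\Omega_f}=\frac{1}{\eta(1-\Omega_0)}\left(\frac{\phi_0}{\phi_s}\right)^3,
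\label{cross}
\end{equation}
where
\begin{equation}
\phi_s=\left(\sqrt{\frac{32\ell_0}{3}}\,\frac{g}{\N\ell^2}\right)^{1/3}\MP\simeq0.065\MP
\end{equation}
for $\ell_0=20$ and $\ell=17$. Equations~(\ref{main}) and (\ref{cross}) locate the distribution at all
amplitudes, within the ranges of $\eta$ and $\kappa$ given above.

For $\phi_0\ll\phi_s$ we have $\Omega_f=(\phi_0/\phi_s)^2$ and $\kappa=16/81$. We recover the quartic law,
now with a running coefficient,
\begin{equation}
\beta'\simeq1.2\times10^{-5}\left(\frac{20}{\N}\right)^{8/3}
\left(\frac{17}{\ell}\right)^{1/3}\left(\frac{20}{\ell_0}\right)^{2/3}.
\end{equation}
At realistic values of $\phi_0/M_S$ it is two to three times smaller than on the lattice.

For $\phi_0\gtrsim\phi_s$ the charge saturates quickly. Equation~(\ref{cross}) gives
$\Omega_f\simeq0.5$--$0.6$ at $\phi_0=\phi_s$ and $\Omega_f>0.85$ at $2\phi_s$. At still larger amplitudes
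the energy of the condensate affects the first oscillation, so $g$ may depart from $0.11$. Above
$\sqrt{6/\ell_0}\,\MP$ the field slowly rolls before it oscillates. The limit with $g=1$ does not depend on
this early evolution, and we quote both cases below.

\section{Cosmological and astrophysical consequences of the saturation}
To isolate the effect of the saturation, we keep the decay rates and observational limits used in
Ref.~\cite{KK25}. As there, the results rely on extending the $X^{1/2}$ tail of Eq.~(\ref{shape}) below the
resolved charges. They are collected in Table~\ref{tab}.

\begin{table}[ht]
\caption{Largest peak charge at $M_F=10^6$~GeV, and upper limits on $M_F/10^6$~GeV for Q-ball dark matter.
We set $\N=20$ and allow any amount of later dilution.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Ref.~\cite{KK25} & $g=0.11$ & $g=1$\\ \hline
$\Qp$ & $1.7\times10^{44}$ & $3.6\times10^{40}$ & $3.3\times10^{41}$\\
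B balls & 3.0 & 1.0 & 1.4\\
L balls & $\simeq1$ & 0.5 & 0.7
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{B balls}
For baryon number $1/3$ per unit charge, B balls below $Q_{\rm cr}=2.5\times10^{31}M_6^4$ decay into
nucleons. By Eq.~(\ref{shape}) they carry the energy fraction $0.78(Q_{\rm cr}/\Qp)^{1/2}$. Big bang
nucleosynthesis (BBN) limits this fraction to $2.3\times10^{-5}$ \cite{KKMT,KK25}, so that
\begin{equation}
\Qp\gtrsim2.9\times10^{40}M_6^4 .
\label{BBN}
\end{equation}
Together with $\Qp\le\Qm$, this gives
\begin{equation}
M_F\lesssim1.0\times10^6\left(\frac{g}{0.11}\right)^{1/8}{\rm GeV}.
\end{equation}

Equation~(\ref{main}) also ties the charge to the abundance. Consider formation in matter domination, with
all the charge absorbed into Q balls. For the shape (\ref{shape}) the mean mass per unit charge is $1.29$
times its value at the peak. Equations~(\ref{g}) and (\ref{c}) give
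$n_f\Qp^{-1/4}=g^{3/4}c^{-1/4}\Lambda^3$. With Eq.~(\ref{MQ}) and $g=0.11$ we then have
\begin{equation}
\left.\frac{\rho_Q}{\rho_{\rm tot}}\right|_f\simeq2.5\,\ell^{-5/4}\,\Omega_f .
\end{equation}

This ratio cannot decrease while the total pressure is nonnegative. If the universe is radiation dominated at
$T=5$~MeV, the dark matter abundance $\rho_Q/s=0.44$~eV bounds it by
$4\rho_Q/(3sT)=1.2\times10^{-7}$. Unless a later inflation dilutes the Q balls, we thus find, for
$\ell\simeq15$,
\begin{equation}
\Qp\lesssim2\times10^{28}M_6^{-4}.
\end{equation}

Equation~(\ref{BBN}) then requires $M_F\lesssim3\times10^4$~GeV, just below the allowed range. The
monochromatic analysis of Ref.~\cite{KKY} permits $M_F\lesssim6\times10^5$~GeV at the same temperature. We do
not claim a complete exclusion. Near the lowest $M_F$ the unstable B balls live only about $10^2$~s, for which
the BBN limit is weaker than Eq.~(\ref{BBN}), so a narrow range may survive there.

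\subsection{L balls}
L-ball dark matter needs dilution in any case \cite{KKY}, so we use only $\Qp\le\Qm$. The viable direction in
Ref.~\cite{KK25} is $\tilde\nu_\tau\tilde\mu^-\tilde e^+$. The L balls that disappear today were born with
$Q_{\rm D}=2.2\times10^{39}M_6^{4/5}$. They emit positrons once their charge is below
$Q_\mu=2.0\times10^{33}M_6^4$. With $X_{\rm D}=Q_{\rm D}/\Qp$, the X-ray limit \cite{Cirelli} as applied in
Ref.~\cite{KK25} is
\begin{equation}
\frac{f(X_{\rm D})}{\int_{X_{\rm D}}^\infty f\,d\log X}\left(\frac{Q_\mu}{Q_{\rm D}}\right)^{3/4}
\lesssim\frac{t_0}{3\times10^{24}~{\rm s}},
\end{equation}
where $t_0=13.8$~Gyr.

On substituting $X=X_{\rm D}+y$ and using
$X^{-1/2}e^{-X^2/4}\le y^{-1/2}e^{-y^2/4}e^{-X_{\rm D}^2/4}$, we see that the integral is at most
$e^{-X_{\rm D}^2/4}$. The first factor is therefore at least $0.39X_{\rm D}^{1/2}$, and we need
\begin{equation}
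\Qp\gtrsim1.3\times10^{43}M_6^{28/5}.
\end{equation}
Equation~(\ref{Qmax}) allows this only for $M_F\lesssim5\times10^5$~GeV, or $7\times10^5$~GeV if $g=1$. The
benchmark $M_F=10^6$~GeV, which satisfies the X-ray limit in Ref.~\cite{KK25}, now exceeds it by a factor of
about 20, or 6 if $g=1$. No choice of $\phi_0$ removes the excess.

\section{Conclusion}
We have derived the charge scale of the fragmentation in gauge mediation for a general orbit and a
self-consistent expansion. The dominant mode grows at the rate $\bar\nu\N H$ with $\bar\nu\ge3$, and no mode
grows faster than $\Lambda^4/n$. With the Friedmann equation these two facts give the limit (\ref{bound}),
which no initial condition can evade.

With the nonlinear constant fixed by the existing simulations, the peak of the distribution is
$\Qp=\kappa\Omega_f^2\Qm$. The quartic law holds only below $\phi_0\simeq0.07\MP$, and the largest peak charge
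is $5\times10^2$ to $5\times10^3$ times smaller than its extrapolation. Both dark matter windows become
narrower.

A simulation that evolves the Friedmann equation together with the field would test our assumption on $c$. We
predict that it will find $\Qp$ leveling off at about $2\phi_s$.

\appendix

\section{Two inequalities for the growth}
We first prove Eq.~(\ref{nGamma}). Let $W^2=\Lambda^4\langle\phi^{-2}\rangle$, so that $nW\le\Lambda^4$ by
Eq.~(\ref{virial}). For a real solution of Eq.~(\ref{mode}) and a constant $\lambda>0$, put
$E=|\dot{\vec\chi}|^2+\lambda^2|\vec\chi|^2$. Then
\begin{equation}
\dot E=2\dot{\vec\chi}\cdot(\lambda^2-p^2-{\sf M})\vec\chi
\le\frac{|\lambda^2-p^2|+\Lambda^4/\phi^2}{\lambda}\,E .
\end{equation}
Integrating over many periods, we get
\begin{equation}
\Gamma\le\frac{|\lambda^2-p^2|+W^2}{2\lambda}.
\end{equation}
For $p\le W$ the choice $\lambda=W$ gives $\Gamma\le W$. For $p>W$ the choice $\lambda=p$ gives
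$\Gamma\le W^2/2p<W$. Hence $n\Gamma\le\Lambda^4$, and $\Gamma\to0$ at large $p$.

Next we bound $\eta$. For a constant $\nu$, define
\begin{equation}
s_\nu(v)=\int_0^\infty e^{-\nu z}h(v-z)\,dz,\qquad\sigma_\nu=\max_v s_\nu(v),
\end{equation}
so that $\sigma=\sigma_{9/2}$. Equation~(\ref{S}) can be written as
\begin{equation}
S=\int_0^\infty x(u-z)\,h(u-u_k-z)\,dz .
\end{equation}
Equation~(\ref{nu}) implies $x(u-z)\le x(u)e^{-3z}$. Since $h\ge0$, we obtain $\N\le\sigma_3x_f$.

The identity
\begin{equation}
e^{-3z}=e^{-9z/2}+\frac32\int_0^ze^{-3(z-z')}e^{-9z'/2}\,dz'
\end{equation}
gives, after convolution with $h$,
\begin{equation}
s_3(v)=s_{9/2}(v)+\frac32\int_0^\infty e^{-3z}s_{9/2}(v-z)\,dz\le\frac32\sigma .
\end{equation}
Thus $\N\le\frac32\sigma x_f$, that is, $\eta\le3/2$.

For a pressureless background, $\nu=3+\frac32(1-\Omega)\le9/2$. Then $x(u-z)\ge x(u)e^{-9z/2}$, so that
$\N\ge\sigma x_f$ and $\eta\ge1$.

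\section{Circular orbit}
For a circular orbit $\varepsilon=1$, and Eq.~(\ref{mode}) has constant coefficients in the rotating frame.
The dispersion relation is \cite{KK01}
\begin{equation}
(\gamma^2+q^2)(\gamma^2+q^2-2)+4\gamma^2=0 .
\end{equation}
Setting $\gamma^2+q^2=1-\cos\vartheta$ with $0<\vartheta<\pi$, we get
\begin{equation}
\gamma=\frac{\sin\vartheta}{2},\qquad q^2=\frac{(1-\cos\vartheta)(3-\cos\vartheta)}{4}.
\end{equation}

For constant $\nu$, Eq.~(\ref{S}) becomes
\begin{equation}
\frac Sx=\frac{q^{\nu/4}}{4}\int_q^{\sqrt2}\gamma(q')\,q'^{-\nu/4-1}dq' .
\end{equation}
By Eq.~(\ref{rate}) the dominant mode satisfies $\gamma=\nu S/x$. An integration by parts turns this condition
into
\begin{equation}
\int_{\vartheta_*}^{\pi}\frac{\cos\vartheta\,d\vartheta}
{[(1-\cos\vartheta)(3-\cos\vartheta)]^{\nu/8}}=0 .
\end{equation}
Simpson's rule gives $\vartheta_*\simeq40^\circ$ for $\nu=9/2$ and $33^\circ$ for $\nu=3$. The corresponding
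values are $\gamma(q_*)\simeq0.32$ and $0.27$, with $\gamma(q_*)/q_*\simeq0.89$ and $0.92$. Hence
$g\simeq0.32$, and $\eta\simeq1.25$ when the condensate dominates. Both lie within the general bounds.

For Gaussian seeds and $\N\gg1$, the amplified density fluctuation is a Gaussian field whose spectrum is
concentrated at $p_*=q_*\omega_f$. The number density of its maxima is \cite{BBKS}
\begin{equation}
n_{\rm pk}=\frac{29-6\sqrt6}{5^{3/2}\,8\pi^2}\left(\frac{p_*}{\sqrt3}\right)^3\simeq\frac{p_*^3}{320}.
\end{equation}
The mean charge per maximum is then
\begin{equation}
\frac{n_f}{n_{\rm pk}}\simeq320\left(\frac{\gamma(q_*)}{q_*}\right)^3Q_* ,
\end{equation}
which is $220\,Q_*$ for $\nu=9/2$ and $250\,Q_*$ for $\nu=3$.

Identifying each maximum with one Q ball is only an estimate, similar to that made for oscillons in
Ref.~\cite{Amin}. It needs no lattice input. With Eq.~(\ref{Qstar}) it gives the saturated charge
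$1.6\times10^{41}M_6^{-4}$ for $\N=20$ and $\ell=17$, between our two values in Table~\ref{tab}.

\end{document}
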